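\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bp}{{\bar P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\ip}[1]{\mathbf{i}_{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Singular Dirac reduction by invariant retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Jotz, Ratiu, and \'Sniatycki on the Dirac structures induced on
the strata of an orbit space is derived from the tube theorem, a dimension
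count, and the average of one tangent vector. Their companion statement on
self-orthogonality over the whole orbit space is shown to be false and is
corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two-forms, Poisson brackets, and foliations can all be described by Dirac
structures \cite{Courant90}. When a Lie group preserves such a structure, one
would like the orbit space to carry one as well. For free and proper actions
this holds under constant rank assumptions (see \cite{BlvdS01} and
\cite{BuCaGu07}), and \cite{JoRaZa11} covers proper actions with a single orbit
type. Nonfree actions with a momentum map were studied in \cite{BlRa04}. For an
arbitrary proper action of a connected group, Jotz, Ratiu, and \'Sniatycki
proved that every stratum of the orbit space inherits a Dirac structure,
provided that the original one has enough sections which descend to the
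quotient. They also proved that integrability is preserved
\cite[Theorems 6.5 and 6.6]{JoRaSn11}.

Their proof relies on vector fields and one-forms on the singular quotient and
their lifts, on the Stefan--Sussmann theorem, and on smooth orthogonals of
distributions of nonconstant rank. It also uses an invariant metric, partitions
of unity, and averages of sections over a tube. A second construction is due to
Jotz and Ratiu \cite{JoRa11}, who follow the treatment of Poisson manifolds in
\cite{FeOrRa09}. They show that the Dirac structure pulls back smoothly to the
isotropy type manifolds, verify a constant rank condition there, apply the
regular reduction theorem of \cite{JoRaZa11}, and identify the result with that
of \cite{JoRaSn11}. A general criterion for reduction to a quotient of a
submanifold was recently given in \cite{AgArFrMe26}. To apply it, one must first
show that a certain Lagrangian family is smooth and involutive.

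This paper gives a direct proof (Theorems \ref{main} and \ref{integrable}) whose
only nonelementary ingredient is the tube theorem. The orbit map of an orbit
type manifold extends locally to an invariant submersion from an open subset of
the ambient manifold to the stratum. We take the forward image of one fiber of
the Dirac structure under this submersion. It has the dimension of the stratum,
and averaging a tangent vector over the isotropy group shows that it lies in the
reduced distribution. The reduced distribution is isotropic, so the two are
equal. No Dirac structure on a submanifold and no regular reduction theorem is
needed.

The individual tools are known. Forward images of linear Dirac structures are
treated in \cite{BuRa03} and \cite{Bursztyn11}, the tensor that detects
integrability is Courant's \cite{Courant90}, and the invariant submersion is an
immediate by-product of the tube theorem. Averaging over the isotropy group is
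already central in \cite{JoRaSn11} and \cite{JoRa11}, and invariant extensions
of functions play a similar role in \cite{FeOrRa09}. The contribution here is to
reduce the theorem to the computation of a single forward image.

The other principal statement of \cite{JoRaSn11}, Theorem 6.4, says that the
descending sections push forward to a family on the whole orbit space which
equals its own orthogonal. This is false under the stated hypothesis, as Example
\ref{counter} shows. Proposition \ref{corrected} is a corrected version.

Section \ref{sec:dirac} contains the elementary facts about Dirac structures
that are used. Tubes, retractions, and descending sections are the subject of
Section \ref{sec:proper}. The reduction theorems, followed by the counterexample
and the correction, are in Section \ref{sec:reduction}.

\medskip

\noindent\emph{Conventions and notation.}
Manifolds are smooth and paracompact. Throughout, $G$ is a connected Lie group
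with Lie algebra $\mathfrak g$, acting properly on a manifold $M$ by
diffeomorphisms $\Phi_g$, and $\pi:M\to\bar M=M/G$ is the orbit map. The
fundamental vector field of $\xi\in\mathfrak g$ is $\xi_M$, and $gv$ stands for
$T\Phi_g(v)$. Sections are smooth and locally defined, and $\Gamma(\Delta)$
denotes the set of those with values in $\Delta$. Invariant and descending
sections are understood to have $G$-invariant domains, so that they can be
pushed to the quotient. Statement numbers in \cite{JoRaSn11} refer to the
corrected version of October 2011.

\section{Preliminaries on Dirac structures}\label{sec:dirac}

\noindent\emph{Forward images.}
For a vector space $E$ of dimension $n$, give $E\oplus E^*$ the nondegenerate
pairing
\[
\pair{(v,a),(w,b)}=a(w)+b(v).
\]
An isotropic subspace has dimension at most $n$. It is \emph{Lagrangian}, that
is, equal to its orthogonal, exactly when its dimension is $n$.

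\begin{lemma}\label{forward}
Let $L\subseteq E\oplus E^*$ be Lagrangian and let $\rho:E\to F$ be a linear
surjection. Then the \emph{forward image}
\[
\rho_!L:=\{(\rho v,a)\in F\oplus F^*\mid (v,\rho^*a)\in L\}
\]
has dimension $\dim F$.
\end{lemma}

\begin{proof}
Put $K=\ker\rho\oplus\{0\}$, so that $K^\perp=E\oplus\rho^*F^*$. The map
$(v,\rho^*a)\mapsto(\rho v,a)$ sends $L\cap K^\perp=(L+K)^\perp$ onto $\rho_!L$
and has kernel $L\cap K$. Hence
\[
\dim\rho_!L=2n-\dim(L+K)-\dim(L\cap K)=n-\dim K=\dim F.\qedhere
\]
\end{proof}

\noindent\emph{Dirac structures and integrability.}
A \emph{Dirac structure} on $M$ is a vector subbundle $D\subseteq TM\oplus T^*M$
with Lagrangian fibers. The action of $G$ is a \emph{Dirac action} if its natural
lift to $TM\oplus T^*M$ preserves $D$. One calls $D$ \emph{integrable} if
$\Gamma(D)$ is closed under the bracket
\[
[(X,\alpha),(Y,\beta)]=([X,Y],\pounds_X\beta-\ip{Y}\dr\alpha).
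\]
Since $D=D^\perp$, this means that
\[
\Theta(e^1,e^2,e^3):=\pair{[e^1,e^2],e^3}
\]
vanishes for all $e^1,e^2,e^3\in\Gamma(D)$. For $e=(X,\alpha)$ and a function
$f$ we have
\[
[e,fe']=f[e,e']+X(f)e',\qquad [e,e']+[e',e]=(0,\dr\pair{e,e'}).
\]
Thus $\Theta$ is linear over functions in each argument on $\Gamma(D)$, and its
vanishing can be tested on local frames of $D$.

Given a smooth map $\phi$, call $(X,\alpha)$ \emph{$\phi$-related} to
$(X',\alpha')$ if $T\phi\circ X=X'\circ\phi$ and $\alpha=\phi^*\alpha'$. Lie
brackets, Lie derivatives, contractions, and $\dr$ are natural. Therefore the
pairing and $\Theta$, evaluated on sections over the source of $\phi$, are the
pull-backs of the same expressions evaluated on related sections over the
target.

\section{Proper actions and descending sections}\label{sec:proper}

Let $\V(m)=\{\xi_M(m)\mid\xi\in\mathfrak g\}$ be the tangent space at $m$ of the
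orbit through $m$. The distribution $\V$ is $G$-invariant. A one-form is
\emph{basic} if it is $G$-invariant and annihilates $\V$. The following notions
are those of \cite{JoRaSn11}.

\begin{definition}
The subspace $\T(m)\subseteq T_mM$ is spanned by $\V(m)$ and the values at $m$
of the $G$-invariant vector fields. The subspace $\V_G^\circ(m)\subseteq T_m^*M$
consists of the values at $m$ of the basic one-forms. A section $(X,\alpha)$ of
$TM\oplus T^*M$ is \emph{descending} if $[X,\Gamma(\V)]\subseteq\Gamma(\V)$ and
$\alpha$ is basic.
\end{definition}

Two points have the same \emph{orbit type} if their isotropy groups are
conjugate. From now on, $P$ is a connected component of the set of points of a
given orbit type, and $\bp=\pi(P)$. The sets $\bp$ are the \emph{strata} of
$\bar M$. We write $\iota_P:P\to M$ for the inclusion and $\pi_P:P\to\bp$ for the
restriction of $\pi$.

\subsection{Tubes and invariant retractions}

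We use the following classical result (see \cite{Palais61} or
\cite[Chapter 2]{DuKo00}).

\begin{theorem}[Tube theorem]
Let $p\in M$ and let $H$ be its isotropy group, which is compact. There are a
finite dimensional real representation $N$ of $H$ and a $G$-equivariant
diffeomorphism from $G\times_HN$ onto an invariant open neighborhood $U$ of $p$,
taking $[1,0]$ to $p$. Here $[g,n]=[gh^{-1},hn]$ for $h\in H$, and $G$ acts by
left multiplication on the first entry.
\end{theorem}

The theorem is often stated with an invariant ball in place of $N$; a radial
diffeomorphism gives the form above. We identify $U$ with $G\times_HN$. On any
finite dimensional representation $W$ of $H$, integration with respect to the
normalized Haar measure defines a linear projection $Aw=\int_Hhw\,dh$ onto the
fixed subspace $W^H$, and $A(hw)=Aw$ for $h\in H$.

Let $p\in P$. The isotropy group of $[g,n]$ is $gH_ng^{-1}$, where $H_n$ is the
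stabilizer of $n$ in $H$. If this group is conjugate to $H$, then $H_n$ and $H$
have the same dimension and the same finite number of components, so $H_n=H$.
Since $G$ is connected, it follows that
\[
P\cap U=G\times_HN^H=G/H\times N^H.
\]
This gives the usual smooth structures: $P$ is an invariant embedded
submanifold, $N^H$ is a chart for $\bp$, and $\pi_P$ is the projection on the
second factor. In particular, $\pi_P$ is a surjective submersion whose fibers are
the orbits. As representations of $H$, we have $T_pM=\V(p)\oplus N$ and
$T_pP=\V(p)\oplus N^H$. Hence
\begin{equation}\label{tangent}
T_pP=\{v\in T_pM\mid hv-v\in\V(p)\text{ for all }h\in H\}.
\end{equation}

\begin{lemma}\label{retraction}
Let $p\in P$, with $H$ and $U$ as above.
\begin{enumerate}
\item There is a smooth $G$-invariant map $r:U\to\bp$ equal to $\pi_P$ on
$P\cap U$.
\item Every $H$-fixed vector of $T_pM$ lies in $\T(p)$.
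\end{enumerate}
\end{lemma}

\begin{proof}
For (1), set $r([g,n])=An$ in the chart $N^H$. This is well defined because
$A(hn)=An$. For (2), let $w\in N^H$. The equivariant flow
$[g,n]\mapsto[g,n+tw]$ is generated by an invariant vector field $Y^w$ with
$Y^w(p)=w$. Thus $(T_pM)^H\subseteq\V(p)\oplus N^H\subseteq\T(p)$.
\end{proof}

We call $r$ an \emph{invariant retraction} at $p$, since it induces a retraction
of $U/G$ onto its intersection with $\bp$.

\subsection{Push-forward to a stratum}

The next lemma applies to both components of a descending section, and also to
every invariant vector field.

\begin{lemma}\label{descend}
Let $X$ be a vector field on an invariant open set such that
$[\xi_M,X]\in\Gamma(\V)$ for all $\xi\in\mathfrak g$. Then $X$ is tangent to $P$,
and $X|_P$ is $\pi_P$-related to a unique vector field $X_\bp$. If $\alpha$ is a
basic one-form, then $\iota_P^*\alpha=\pi_P^*\alpha_\bp$ for a unique one-form
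$\alpha_\bp$.
\end{lemma}

\begin{proof}
At each point $m$ of the domain of $X$,
\[
\frac{d}{dt}\bigl(\Phi_{\exp t\xi}^*X\bigr)(m)
=\bigl(\Phi_{\exp t\xi}^*[\xi_M,X]\bigr)(m)\in\V(m).
\]
So the class of $X$ modulo $\V$ is preserved by all exponentials, and hence by
the connected group $G$. In other words,
\[
gX(m)-X(gm)\in\V(gm)\quad\text{for all }g\in G.
\]
Let $m\in P$. Taking $g$ in the isotropy group of $m$, we get $X(m)\in T_mP$
from \eqref{tangent}. Taking $g$ arbitrary, we see that $T\pi_P(X(m))$ depends
only on $\pi(m)$. This defines $X_\bp$.

The covector $(\iota_P^*\alpha)(m)$ vanishes on $\ker T_m\pi_P=\V(m)$, so it is
the pull-back of a unique covector at $\pi(m)$. By invariance, the latter
depends only on $\pi(m)$. This defines $\alpha_\bp$. Both objects are smooth,
since $X_\bp=T\pi_P\circ X\circ\sigma$ and $\alpha_\bp=\sigma^*\iota_P^*\alpha$
for any local section $\sigma$ of $\pi_P$.
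\end{proof}

For a descending section $e=(X,\alpha)$, put $e_\bp=(X_\bp,\alpha_\bp)$. The
section $(X|_P,\iota_P^*\alpha)$ is $\iota_P$-related to $e$ and $\pi_P$-related
to $e_\bp$. Consequently, descending sections satisfy
\begin{align}
\pair{e^1_\bp,e^2_\bp}\circ\pi_P&=\pair{e^1,e^2}\circ\iota_P,\label{pairing}\\
\Theta(e^1_\bp,e^2_\bp,e^3_\bp)\circ\pi_P&=\Theta(e^1,e^2,e^3)\circ\iota_P.
\label{tensor}
\end{align}

\begin{remark}\label{same}
The pair $e_\bp$ is the one constructed in \cite{JoRaSn11}. There, a function
$\bar f$ on an open subset of $\bar M$ is smooth if $\pi^*\bar f$ is. The section
$e$ is first pushed forward to the pair $\bar e=(\bar X,\bar\alpha)$ given by
\[
\pi^*(\bar X(\bar f))=X(\pi^*\bar f),\qquad
\pi^*(\bar\alpha(\bar Y))=\alpha(Y)
\]
for smooth $\bar f$ and invariant vector fields $Y$. It is then restricted to
$\bp$ by requiring
\[
X_\bp(\bar f|_\bp)=\bar X(\bar f)|_\bp,\qquad
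\alpha_\bp(Y_\bp)=\bar\alpha(\bar Y)|_\bp.
\]
Pulling back by $\pi_P$ shows that the objects of Lemma \ref{descend} solve these
equations. They are the only solutions. Indeed, a smooth function $f$ on $\bp$ is
locally the restriction of the function on $U/G$ induced by $f\circ r$, and the
fields $Y^w_\bp$ are the constant vector fields in the chart $N^H$. The first
fact also shows that the smooth structure of $\bp$ is the one induced by
$\bar M$.
\end{remark}

\section{Singular Dirac reduction}\label{sec:reduction}

\subsection{Dirac structures on the strata}

Let $D$ be a Dirac structure on $M$, and let $\D^G$ be the set of its descending
sections. For $p\in P$ and $\bar p=\pi(p)$, define
\[
D_\bp(\bar p)=\{e_\bp(\bar p)\mid e\in\D^G\text{ is defined at }p\}
\subseteq T_{\bar p}\bp\oplus T^*_{\bar p}\bp.
\]
A real linear combination of descending sections is descending on the
intersection of their domains. Hence $D_\bp(\bar p)$ is a vector space, and so is
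the set of values at $p$ of the elements of $\D^G$.

The following is \cite[Theorem 6.5]{JoRaSn11}, with the hypothesis imposed only
along $P$ and with a formula for the fibers.

\begin{theorem}\label{main}
Suppose that the connected Lie group $G$ acts on $(M,D)$ by a proper Dirac
action, and let $\bp=\pi(P)$ be a stratum of $\bar M$. Assume that, at every point
of $P$, the fiber of $D\cap(\T\oplus\V_G^\circ)$ is spanned by values of
descending sections of $D$. Then $D_\bp$ is a Dirac structure on $\bp$. Moreover,
\[
D_\bp(\pi(p))=(T_pr)_!D(p)
\]
for every $p\in P$ and every invariant retraction $r$ at $p$.
\end{theorem}

\begin{proof}
Fix $p\in P$ with isotropy group $H$. Put $\bar p=\pi(p)$, $k=\dim\bp$, and
$\rho=T_pr$. Since $r$ extends $\pi_P$, the map $\rho$ extends $T_p\pi_P$ and is
surjective. Since $r$ is invariant, $\rho(hv)=\rho v$ for all $h\in H$ and
$v\in T_pM$.

We claim that $\rho_!D(p)\subseteq D_\bp(\bar p)$. Let $(v,\rho^*a)\in D(p)$. The
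group $H$ preserves $D(p)$ and fixes $\rho^*a$, so averaging gives
\[
(Av,\rho^*a)\in D(p),\qquad \rho(Av)=\rho v.
\]
The vector $Av$ lies in $\T(p)$ by Lemma \ref{retraction}(2). The covector
$\rho^*a$ lies in $\V_G^\circ(p)$, because it is the value at $p$ of the basic
form $\dr(f\circ r)$, where $f$ is any function on $\bp$ with $\dr f(\bar p)=a$.
By hypothesis, there is therefore an $e\in\D^G$ with $e(p)=(Av,\rho^*a)$. As
$\rho$ extends $T_p\pi_P$, we get $e_\bp(\bar p)=(\rho(Av),a)=(\rho v,a)$. This
proves the claim.

By Lemma \ref{forward}, $\rho_!D(p)$ has dimension $k$. By \eqref{pairing},
$D_\bp(\bar p)$ is isotropic and so has dimension at most $k$. The two spaces are
thus equal and Lagrangian.

Finally, choose $e^1,\dots,e^k\in\D^G$ such that the vectors $e^i_\bp(\bar p)$
form a basis of $D_\bp(\bar p)$. The smooth sections $e^i_\bp$ remain independent
near $\bar p$. All fibers of $D_\bp$ have dimension $k$, so these sections form a
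local frame, and $D_\bp$ is a vector subbundle.
\end{proof}

The same frames give \cite[Theorem 6.6]{JoRaSn11}.

\begin{theorem}\label{integrable}
In the situation of Theorem \ref{main}, if $D$ is integrable, then so is $D_\bp$.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{tensor} vanishes for elements of $\D^G$. Hence
$\Theta$ vanishes on the local frames of $D_\bp$ just constructed.
\end{proof}

\subsection{Orthogonality on the whole orbit space}

Let $\mathcal E$ be the family of the push-forwards $\bar e$ of all descending
sections of $TM\oplus T^*M$ (see Remark \ref{same}). In the terminology of
\cite[Subsection 5.2]{JoRaSn11}, these are the pairs consisting of a vector field
and a one-form on $\bar M$. Their pairing is given by
$\pair{\bar e,\bar e'}\circ\pi=\pair{e,e'}$, and two of them are orthogonal if
this function vanishes on their common domain. All orthogonals below are taken
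in $\mathcal E$. Put $\bar\D=\{\bar e\mid e\in\D^G\}$.

Theorem 6.4 of \cite{JoRaSn11} states that $\bar\D^\perp=\bar\D$ whenever
$D\cap(\T\oplus\V_G^\circ)$ is spanned by its descending sections. This fails
even for an integrable Dirac structure on the plane.

\begin{example}\label{counter}
Let the circle act on $M=\R^2$ by rotations, with generator
$Z=x\partial_y-y\partial_x$. Put $s=x^2+y^2$, and let
$D=\{(v,\ip{v}\omega)\mid v\in TM\}$ be the graph of the closed invariant
two-form
\[
\omega=s\,\dr x\wedge\dr y.
\]
We have $\ip{Z}\omega=-\frac12s\,\dr s$. Hence, away from the origin,
\begin{equation}\label{vertical}
(\ip{v}\omega)(Z)=0\iff\dr s(v)=0\iff v\in\R Z.
\end{equation}

The section $(Z,\ip{Z}\omega)$ of $D$ is descending: its form is basic, and the
bracket of two vector fields tangent to all orbits is tangent to all orbits. By
\eqref{vertical}, it spans $D\cap(\T\oplus\V_G^\circ)$ away from the origin. It
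does so at the origin too, because $\T(0)$ and $\V_G^\circ(0)$ are zero. So the
spanning hypothesis holds on all of $M$.

Consider the descending section $e=(0,\dr s)$ of $TM\oplus T^*M$. If
$(X,\alpha)\in\D^G$, then $X(s)=0$ by \eqref{vertical} and continuity. Thus
$\bar e\in\bar\D^\perp$. Suppose that $\bar e$ were the push-forward of some
$(X,\ip{X}\omega)\in\D^G$. Evaluating the one-forms on the invariant vector field
$Y=x\partial_x+y\partial_y$ would give $\omega(X,Y)=\dr s(Y)=2s$, that is,
\[
(\dr x\wedge\dr y)(X,Y)=2\quad\text{on }\R^2\setminus\{0\}.
\]
This is impossible, since $X$ is continuous at the origin and $Y(0)=0$. Therefore
$\bar e\notin\bar\D$.
\end{example}

The argument in \cite{JoRaSn11} writes a smooth section of the pointwise sum
$D+(\V\oplus\{0\})$ as a sum of smooth sections of the two summands. In the
example, $(0,\dr s)$ is a section of this sum that has no such decomposition. The
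following statement does hold.

\begin{proposition}\label{corrected}
Assume the hypotheses of Theorem \ref{main} for all strata. Then
$\bar e\in\mathcal E$ is orthogonal to $\bar\D$ if and only if $e_\bp$ is a
section of $D_\bp$ for every stratum $\bp$. Furthermore, $\bar\D^\perp$ is the
unique subfamily of $\mathcal E$ that contains $\bar\D$ and equals its own
orthogonal.
\end{proposition}

\begin{proof}
By \eqref{pairing}, we have $\bar e\in\bar\D^\perp$ if and only if each $e_\bp$
is pointwise orthogonal to $D_\bp$. Since $D_\bp$ is Lagrangian, this proves the
first assertion. Using \eqref{pairing} again, we obtain
$\bar\D\subseteq\bar\D^\perp\subseteq\bar\D^{\perp\perp}$. Taking orthogonals in
the first inclusion shows that the second one is an equality. If
$\mathcal L=\mathcal L^\perp$ contains $\bar\D$, then
$\mathcal L\subseteq\bar\D^\perp$, and taking orthogonals once more gives
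$\mathcal L\supseteq\bar\D^{\perp\perp}=\bar\D^\perp$.
\end{proof}

\end{document}
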